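\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\cS}{c_{SIR}}

\title{\bf Epidemics slowed down by long-range dispersal\\ of the susceptibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the speed of an epidemic in the Kermack-McKendrick model in $\RR^N$ when the susceptibles move as well as the infected. Linearisation predicts a speed $\cS$ that does not depend on how the susceptibles move. We prove that this prediction is right if their jumps have a finite mean length, and wrong if the jump kernel has a tail $|z|^{-N-2s}$ with $s\le 1/2$: the epidemic is then strictly slower.

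For $s<1/2$ we determine the speed, for every localised outbreak on the line and for radial outbreaks in higher dimension. It equals $\kappa_{N,s}\,\cS$, where $\kappa_{N,s}<1$ is given by a variational formula. This factor depends neither on the frequency of the jumps nor on the epidemiological parameters. The depletion of the susceptibles converges to the Riesz equilibrium potential of the invaded ball, and the infection persists behind the front at a level of order $t^{-2s}$. Without any symmetry assumption, the speed is at most $\sqrt{1-2s/N}\,\cS$.
\end{abstract}

\tableofcontents

\section{Epidemics in a population that travels}

Long-range displacements are known to accelerate fronts. A fractional Laplacian makes Fisher-KPP fronts advance exponentially fast \cite{CR}, even when it acts only along a line \cite{BCRR}. Berestycki, Roquejoffre and Rossi \cite{BRR} showed that jumps of bounded length along a line can already speed up an epidemic considerably. In these works, those who travel are the invaders or the infected. This paper is about the travels of the healthy population, and it finds the opposite effect.

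\subsection{The model}

The densities $S$ of susceptibles and $I$ of infected solve
\begin{equation}\label{SIR}
\left\{\begin{array}{rll}
\partial_tS+\LL S=&-\beta SI&\quad(t>0,\ x\in\RR^N)\\
\partial_tI-d\Delta I=&\beta SI-\alpha I&\quad(t>0,\ x\in\RR^N),
\end{array}\right.
\end{equation}
with $d,\alpha,\beta>0$. At $t=0$ we take $S\equiv S_0$ constant, and $I=I_0\ge0$ smooth, compactly supported and not identically zero. The susceptibles may diffuse and jump:
$$
\LL w(x)=-d_S\Delta w(x)+\frac12\int_{\RR^N}\big(2w(x)-w(x+z)-w(x-z)\big)K(z)\,dz .
$$
Here $d_S\ge0$, and $K\ge0$ is radial with $\int\min(1,|z|^2)K(z)dz<\infty$. This covers the Laplacian, the convolution operators of \cite{BRR} and the fractional Laplacians. We always assume $R_0>1$, and we use the notation
$$
R_0=\frac{\beta S_0}{\alpha},\qquad S_*=\frac\alpha\beta,\qquad \cS=2\sqrt{d\alpha(R_0-1)} .
$$
Thus $S_*$ is the herd immunity level, and $\cS$ is the speed of the system linearised at $(S_0,0)$.

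We consider two classes of kernels. Let $C_{N,s}|z|^{-N-2s}$ be the kernel of $(-\Delta)^s$.
\begin{itemize}
\item[(F)] \emph{Finite mean:} $\int_{|z|>1}|z|K(z)dz<\infty$. The case $K\equiv0$ is allowed.
\item[(H$_s$)] \emph{Heavy tail:} $K(z)\sim\sigma C_{N,s}|z|^{-N-2s}$ as $|z|\to\infty$, with $\sigma>0$ and $0<s\le1/2$.
\end{itemize}
Power tails with $s>1/2$ fall under (F). Hypothesis (H$_s$) describes a population in which the healthy make long journeys while the sick move only locally. Its range of exponents is a realistic one: the study of human travel in \cite{BHG} reports $2s\approx0.6$.

\subsection{The speed of propagation}

When $\LL=0$, the cumulative density $v(t,x)=\int_0^tI(\tau,x)d\tau$ solves a scalar equation of Fisher-KPP type, and the speed is $\cS$; see \cite{Ka,DG}. When $\LL\ne0$ this reduction is lost, and so is the comparison principle. For that reason the susceptibles are kept immobile in \cite{BRR}. The determination of the speed when they diffuse is listed there as an open problem, even in the absence of a line.

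The available results point to $\cS$. It is the minimal speed of travelling waves for every $d_S>0$ \cite{HI}; see \cite{YLLW} for waves with compactly supported kernels. Spreading at the linear speed is known for systems in which the susceptibles, or the prey, are renewed \cite{Du,DGM}, and prey-predator systems with a road are treated in \cite{XRW}. The simulations in \cite{GIM} show that $d_S$ can affect the speed, but in a model where the diffusivity of the infected depends on $S$. We know of no result showing that the mobility of the susceptibles alone changes the speed of \eqref{SIR}.

Here is why it should. Under (H$_s$), an individual makes about $\sigma t^{1-2s}$ jumps of length $t$ during a time $t$. If $s<1/2$, the susceptibles are therefore mixed faster than the epidemic advances. The invaded region acts as a sink, and it depletes them at distances of order $t$ ahead of the front. This is exactly the zone that sets the speed.

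Our framework is the geometric optics of Freidlin \cite{Fr} and Evans-Souganidis \cite{ES}. The limit problem is a Hamilton-Jacobi equation with a constraint, akin to those of adaptive dynamics. The equilibrium measure plays the part of the evolutionarily stable distribution in \cite{JR,CJ}. Optimal paths were used to prove uniqueness for such equations, with a scalar multiplier, in \cite{MR,CL}. The front we find is nonlocally pulled in the sense of \cite{HS,GL}; see the survey \cite{LWY}. Here, however, the moving environment is created by the front itself. The closest slowdown effects that we know of concern nonlocal competition. It produces an algebraic delay, at unchanged speed, in \cite{BHR}, and it reduces the acceleration of cane toad fronts in \cite{CHMT}.

\medskip
Section \ref{s2} states the results. Section \ref{s3} contains the estimates common to all cases, and Section \ref{s4} treats the finite mean case. In Section \ref{s5} we derive the limit problem for heavy tails, and in Section \ref{s6} we solve it. Section \ref{s7} discusses the results and what is left open.

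\section{Main results}\label{s2}

Let $B_r$ be the open ball of radius $r$ centred at $0$. We define the \emph{outer speed} by
$$
c_+=\inf\Big\{c>0:\ \limsup_{t\to\infty}\frac1t\ln\sup_{|x|\ge ct}I(t,x)<0\Big\}.
$$
We say that the epidemic \emph{spreads with speed $c$} if $c_+=c$ and
$$
\liminf_{t\to\infty}\frac1{t^N}\int_{tB}v(t,x)\,dx>0\qquad\text{for every ball $B$ with }\overline B\subset B_c .
$$

\subsection{Jumps with a finite mean}

\begin{Th}\label{thF}
Under {\rm(F)}, the epidemic spreads with speed $\cS$. Moreover, for every ball $B$ with $\overline B\subset B_{\cS}$, the mean value of $S(t,\cdot)$ over $tB$ has upper limit at most $S_*$ as $t\to\infty$.
\end{Th}

\subsection{Jumps with an infinite mean: the spreading speed}

Let $0<s<1/2$. Set $g(y)=0$ for $0\le y\le1$ and
\begin{equation}\label{g}
g(y)=\frac1{\mathrm B(s,\frac N2-s)}\int_0^{y^2-1}\frac{z^{s-1}}{(1+z)^{N/2}}\,dz\quad\text{for }y>1,\qquad h=1-g,
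\end{equation}
where $\mathrm B$ is the Beta function. Then $h(|x|)$ is the equilibrium potential of the unit ball for $(-\Delta)^s$. Define $\kappa=\kappa_{N,s}>0$ by
\begin{equation}\label{kappa}
\kappa^2=\sup\left\{\frac{\int_0^1g\big(|\eta(\tau)|/\tau\big)\,d\tau}{\int_0^1\dot\eta(\tau)^2\,d\tau}\ :\ \eta\in H^1(0,1),\ \eta(0)=0,\ \eta\not\equiv0\right\}.
\end{equation}
The following theorem is the main result of the paper.

\begin{Th}\label{thH}
Assume {\rm(H$_s$)} with $s<1/2$, and that $N=1$ or $I_0$ is radial. Then the epidemic spreads with speed
$$c_*=\kappa_{N,s}\,\cS<\cS .$$
Moreover, the following hold as $T\to\infty$.
\begin{enumerate}
\item[(i)] $S(Tt,Tx)\to S_0-(S_0-S_*)\,h\big(|x|/(c_*t)\big)$ in $L^2_{loc}([0,\infty)\times\RR^N)$.
\item[(ii)] In the weak sense of finite measures on $[0,t_1]\times\RR^N$, for every $t_1>0$,
$$
T^{2s}I(Tt,Tx)\rightharpoonup\frac{\sigma\omega(S_0-S_*)}{\alpha}\,\big(c_*^2t^2-|x|^2\big)_+^{-s},\qquad
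\omega=\frac{4^s\,\Gamma(\frac N2)}{\Gamma(1-s)\Gamma(\frac N2-s)} ,
$$
the limit being zero for $|x|\ge c_*t$.
\item[(iii)] $-T^{-1}\ln I(T,Tx)$ converges locally uniformly to a nonnegative function whose zero set is exactly $\overline B_{c_*}$.
\end{enumerate}
\end{Th}

Note that $c_*$ does not depend on $\sigma$, on $d_S$, or on the values of $K$ on any bounded set.

\subsection{Outbreaks without symmetry, and the critical exponent}

\begin{Th}\label{thG}
Assume {\rm(H$_s$)}, with $N$ and $I_0$ arbitrary. If $s<1/2$, then
$$\kappa_{N,s}\,\cS\le c_+\le\sqrt{1-\frac{2s}N}\ \cS .$$
If $s=1/2$, then $c_+<\cS$.
\end{Th}

So, among kernels with a power tail, the classical speed is correct if and only if the mean jump length is finite. Taking $\eta$ linear in \eqref{kappa}, we also get
\begin{equation}\label{kb}
\max_{y>1}\frac{g(y)}{y^2}\le\kappa_{N,s}^2\le1-\frac{2s}N .
\end{equation}

\section{Initial value problem and a-priori bounds}\label{s3}

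The operators $-\LL$ and $d\Delta$ generate positive contraction semigroups on the algebras $W^{k,1}(\RR^N)$, $k>N$. The usual fixed point argument gives a unique solution, with $S_0-S$ and $I$ in all these spaces. It satisfies $0\le S\le S_0$, and $I>0$ for $t>0$. It is global because $I$ grows at most exponentially. This regularity justifies the integrations below.

Let $r=\alpha(R_0-1)$. We take $1/r$ and $\sqrt{d/r}$ as units of time and length, replace $I$ by $\beta I/r$, and set $u=(S_0-S)/(S_0-S_*)$. The system becomes
\begin{equation}\label{sys}
\partial_tu+\LL u=(A-u)I,\qquad \partial_tI-\Delta I=(1-u)I,\qquad u(0,\cdot)=0,
\end{equation}
with $A=R_0/(R_0-1)>1$ and $0\le u\le A$. The new $\LL$ satisfies the same hypothesis as the old one, with other constants, and now $\cS=2$. For $t>t'\ge0$,
\begin{equation}\label{heat}
e^{-(A-1)(t-t')}\,e^{(t-t')\Delta}I(t')\le I(t)\le e^{t-t'}\,e^{(t-t')\Delta}I(t').
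\end{equation}
We call the upper bound with $t'=0$ the \emph{Gaussian bound}.

\begin{Lemma}
The function $I$ is bounded.
\end{Lemma}
\begin{proof}
Let $\zeta(x)=\exp(-\delta\sqrt{1+|x-x_0|^2})$, with $\delta$ so small that $|\Delta\zeta|\le\frac{A-1}2\zeta$. We have $\partial_t(I-u)=\Delta I+\LL u-(A-1)I$. Hence $Y=\int\zeta(I-u)$ satisfies
$$Y'\le-\tfrac{A-1}2\int\zeta I+A\|\LL\zeta\|_{L^1}\le-\tfrac{A-1}2Y+C .$$
So $\int\zeta I(t)$ is bounded uniformly in $t$ and $x_0$. By \eqref{heat}, $I(t+1,x_0)\le C\int\zeta I(t)$.
\end{proof}

For $\e>0$, let $u^\e(t,x)=u(t/\e,x/\e)$, define $I^\e$ likewise, and set $\phi^\e=-\e\ln I^\e$. Then
\begin{equation}\label{HJ}
\partial_t\phi^\e+|\nabla\phi^\e|^2=\e\Delta\phi^\e+u^\e-1 .
\end{equation}
We define $\LL_\e$ by $\LL[w(\e\,\cdot)]=(\LL_\e w)(\e\,\cdot)$.

\begin{Lemma}
Every sequence $\e\to0$ has a subsequence along which $\phi^\e$ converges locally uniformly in $(0,\infty)\times\RR^N$. The set $\Omega$ of all limits is compact, and invariant under $\phi\mapsto\theta^{-1}\phi(\theta\,\cdot,\theta\,\cdot)$ for $\theta>0$. Every $\phi\in\Omega$ satisfies
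\begin{equation}\label{bounds}
\max\Big(0,\frac{|x|^2}{4t}-t\Big)\le\phi(t,x)\le\frac{|x|^2}{4t}+(A-1)t .
\end{equation}
\end{Lemma}
\begin{proof}
The bounds \eqref{bounds} hold for $\phi^\e$ up to $o(1)$, locally uniformly, by \eqref{heat} and the boundedness of $I$. Let $0<3\delta<t_0$, $|t-t_0|\le\delta$ and $\theta=t-t_0+2\delta$. By \eqref{heat}, $\phi^\e(t,x)$ differs by at most $3A\delta+o(1)$ from
$$-\e\ln\int\exp\Big(-\frac1\e\Big[\frac{|x-y|^2}{4\theta}+\phi^\e(t_0-2\delta,y)\Big]\Big)dy .$$
Now $\phi^\e\ge-C\e$ everywhere, and $\phi^\e$ is locally bounded above. So for bounded $x$, restricting the integral to a large fixed ball changes this expression by $o(1)$. The restricted expression is Lipschitz in $(t,x)$, uniformly in $\e$. As $\delta$ is arbitrary, the family is asymptotically equicontinuous, which gives both compactness statements. The invariance follows from $\phi^{\e/\theta}=\theta^{-1}\phi^\e(\theta\,\cdot,\theta\,\cdot)$.
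\end{proof}

By compactness and the Gaussian bound, for every $c>0$,
\begin{equation}\label{cplus}
c_+\ge c\iff\phi(1,x)=0\ \text{ for some }\phi\in\Omega\text{ and some }|x|\ge c .
\end{equation}
In particular $c_+\le2$. Given $\phi\in\Omega$, we extract further so that $u^\e$ converges weakly-$*$ in $L^\infty$. From now on $u$ denotes this limit, and we call $(\phi,u)$ a \emph{limit pair}. We write
$$Z(t)=\{x:\phi(t,x)=0\}\subset\overline B_{2t}.$$

\begin{Lemma}\label{up}
Let $(\phi,u)$ be a limit pair, and $\chi\in C_c^\infty(\RR^N)$ a probability density. For $0<t_1<t_2$ and $\gamma\in H^1(t_1,t_2;\RR^N)$,
$$
(\chi*\phi)(t_2,\gamma(t_2))-(\chi*\phi)(t_1,\gamma(t_1))\le\int_{t_1}^{t_2}\Big(\frac{|\dot\gamma|^2}4-1+(\chi*u)(\tau,\gamma(\tau))\Big)d\tau .
$$
\end{Lemma}
\begin{proof}
Convolve \eqref{HJ} with $\chi$. With $p=\nabla\chi*\phi^\e$, Jensen's inequality gives $\chi*|\nabla\phi^\e|^2\ge|p|^2\ge p\cdot\dot\gamma-|\dot\gamma|^2/4$. Integrate along $\gamma$ and let $\e\to0$. The term $\e\Delta\chi*\phi^\e$ tends to zero, and the term in $u^\e$ converges by weak convergence.
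\end{proof}

\section{A benchmark: jumps with a finite mean}\label{s4}

\begin{proof}[Proof of Theorem \ref{thF}]
Let $n^\e(t,x)=\e^{-1}\int_0^t(A-u^\e)I^\e d\tau$. For $\zeta\in C_c^\infty(\RR^N)$ and $\e\le1$,
\begin{equation}\label{nu}
\Big|\int(n^\e-u^\e)(t)\,\zeta\Big|\le\frac{At}\e\|\LL_\e\zeta\|_{L^1}\le Ct\Big(\e+\int\min(\e|z|^2,\e^{-1})K(z)dz\Big).
\end{equation}
The last integrand is at most $\min(|z|^2,|z|)K(z)$, so the right-hand side tends to $0$ by (F). Hence, for any limit pair, $u$ is also the weak limit of $n^\e$. It follows that $u$ is nondecreasing in $t$. By the Gaussian bound, $u=0$ for $|x|>2t$.

Let $|x|>2t$. Apply Lemma \ref{up} to $\gamma(\tau)=\tau x/t$ on $[t_1,t]$, let $\chi$ concentrate, and then let $t_1\to0$ using \eqref{bounds}. This gives $\phi(t,x)\le|x|^2/(4t)-t$. Thus $\phi=0$ on the cone $|x|=2t$, and $c_+=2$.

Next let $0<|x|<2t$ and $t_1=|x|/2$. Apply Lemma \ref{up} to $\gamma\equiv x$. Since $\phi\ge0$ and $u$ is nondecreasing in time, for a.e.\ $t$ we get
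$$0\le(\chi*\phi)(t_1,x)+(t-t_1)\big((\chi*u)(t,x)-1\big).$$
As $\phi(t_1,x)=0$, we conclude that $u\ge1$ a.e.\ in $\{|x|<2t\}$.

Finally $n^\e(1)\ge\delta^{-1}\int_{1-\delta}^1n^\e dt$. So $\liminf\int n^\e(1)\zeta\ge\int\zeta$ for every $0\le\zeta\in C_c^\infty(B_2)$. By \eqref{nu}, the same is true of $u^\e(1)$, which is the statement on $S$. The statement on $v$ follows from $n^\e(1,x)\le Av(1/\e,x/\e)$.
\end{proof}

\section{Heavy tails: the limit problem}\label{s5}

We now assume (H$_s$). Let $\MM_\e=\e^{-2s}\LL_\e$ and $\MM_0=\sigma(-\Delta)^s$. Then
\begin{equation}\label{ueps}
\e^{1-2s}\partial_tu^\e+\MM_\e u^\e=\mu^\e:=\e^{-2s}(A-u^\e)I^\e\ge0 .
\end{equation}
The operator $\MM_\e$ has diffusivity $\e^{2-2s}d_S$ and kernel $K_\e=\e^{-N-2s}K(\cdot/\e)$. If $K_0$ is the kernel of $\MM_0$, then (H$_s$) gives
\begin{equation}\label{Keps}
\int\min(1,|z|^2)\,|K_\e-K_0|\,dz\to0 .
\end{equation}
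Hence $\MM_\e\zeta\to\MM_0\zeta$ in $L^1$ for $\zeta\in C_c^\infty$, and the symbols $m_\e(k)$ converge to $m_0(k)=\sigma|k|^{2s}$. For small $\e$ we have $K_\e\ge K_0/2$ on $\{|z|\ge1\}$, so that
\begin{equation}\label{symb}
m_\e(k)\ge C^{-1}\min(1,|k|^{2s}).
\end{equation}
Let $p_\delta$ be the kernel of $e^{-\delta\MM_0}$. It is positive, and $\nabla p_\delta\in L^1$. We denote by $\Gamma(t,x)$ the set of $H^1$ paths with $\gamma(0)=0$ and $\gamma(t)=x$.

\subsection{A lower bound for $\phi$, and the critical exponent}

Weak convergence of $u^\e$ does not by itself bound $\phi$ from below, because the infection could exploit narrow regions where $u^\e$ is small. The next lemma excludes this. We extend $u^\e$ and $u$ by zero for $t<0$.

\begin{Lemma}\label{low}
Let $(\phi,u)$ be a limit pair and $\delta>0$. Set $u_\delta(t)=p_\delta*u(t)$ if $s<1/2$, and $u_\delta(t)=p_\delta*u(t-\delta)$ if $s=1/2$. For every $(t,x)$ there is $\gamma\in\Gamma(t,x)$ such that
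$$\int_0^t\Big(\frac{|\dot\gamma|^2}4-1+u_\delta(\tau,\gamma(\tau))\Big)d\tau\le\phi(t,x).$$
\end{Lemma}
\begin{proof}
Let $P_\e$ be the probability measure associated with $e^{-\delta\MM_\e}$. We claim that $P_\e\to p_\delta$ in total variation. Write $P_\e$ as the convolution of two laws: the compound Poisson law of the jumps larger than $\ell$, and the rest. By \eqref{Keps}, the first converges in total variation and the second converges weakly. The limit of the first is an $L^1$ density plus an atom of mass $\exp(-C\delta\ell^{-2s})$. Convolution with an $L^1$ function turns weak convergence into $L^1$ convergence. So $\limsup\|P_\e-p_\delta\|\le2\exp(-C\delta\ell^{-2s})$, and the claim follows by letting $\ell\to0$.

Since $\mu^\e\ge0$, equation \eqref{ueps} now gives, uniformly in $(\tau,x)$,
$$u^\e(\tau)\ge P_\e*u^\e(\tau-\delta\e^{1-2s})\ge w^\e(\tau)-o(1),\qquad w^\e(\tau):=p_\delta*u^\e(\tau-\delta\e^{1-2s}).$$
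The functionals $F_\e(\gamma)=\int_0^tw^\e(\tau,\gamma(\tau))d\tau$ are bounded and Lipschitz for the uniform norm, uniformly in $\e$. For each continuous $\gamma$, weak convergence gives $F_\e(\gamma)\to F(\gamma):=\int_0^tu_\delta(\tau,\gamma(\tau))d\tau$.

Let $X(\tau)=x+\sqrt{2\e}\,W_{t-\tau}$, where $W$ is a standard Brownian motion. The Feynman-Kac formula yields
$$I^\e(t,x)\le\|I_0\|_\infty\,\mathbb E\Big[\mathbf 1_{\{|X(0)|\le C\e\}}\exp\frac{t-F_\e(X)+o(1)}\e\Big].$$
By Schilder's theorem, $X$ satisfies a large deviation principle with speed $1/\e$ and good rate function $\frac14\int|\dot\gamma|^2$. We apply the upper bound in Varadhan's lemma \cite[\S4.3 and \S5.2]{DZ}. Its proof covers a level set of the rate function by finitely many small balls, so it applies to an equi-Lipschitz, pointwise convergent sequence $F_\e$. For every $\ell>0$, we obtain that $\phi(t,x)$ is at least the minimum of $\frac14\int|\dot\gamma|^2-t+F(\gamma)$ over the paths with $|\gamma(0)|\le\ell$ and $\gamma(t)=x$. Let $\ell\to0$ and use the compactness of the level sets.
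\end{proof}

\begin{proof}[Proof of Theorem \ref{thG} for $s=1/2$]
Suppose that $c_+=2$. By \eqref{cplus}, some limit pair has $\phi(1,x)=0$ with $|x|=2$. Take the path given by Lemma \ref{low} with $\delta=1/2$. Since $\frac14\int_0^1|\dot\gamma|^2\ge1$, we have $u_\delta(\tau,\gamma(\tau))=0$ for a.e.\ $\tau\in(0,1)$. As $p_\delta>0$, this means that $u=0$ a.e.\ for $t<1/2$. Lemma \ref{up} with $\gamma\equiv0$, together with \eqref{bounds}, then gives $\phi(1/2,0)\le-1/2$. This is impossible.
\end{proof}

\subsection{The depletion is an equilibrium potential}

From here on, $s<1/2$. Let $G=\int_0^\infty p_\delta\,d\delta=C|x|^{2s-N}$ be the fundamental solution of $\MM_0$. The energy $\langle\nu,\nu'\rangle=\int G*\nu\,d\nu'$ is a scalar product on measures of finite energy. We use two classical facts; see \cite[Chapters I and II]{La} and \cite{BGR}.
\begin{itemize}
\item[(P1)] \emph{Domination principle.} Let $\nu,\nu'$ be nonnegative measures, $\nu$ of finite energy, and let $M\ge0$. If $G*\nu\le G*\nu'+M$ holds $\nu$-a.e., then it holds everywhere.
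\item[(P2)] If $Z$ is the closed ball of centre $x_0$ and radius $\ell>0$, then $h_Z(x):=h(|x-x_0|/\ell)$ is the potential of the measure $\sigma\omega(\ell^2-|x-x_0|^2)^{-s}\,\mathbf 1_Z\,dx$.
\end{itemize}

\begin{Prop}\label{limit}
Let $(\phi,u)$ be a limit pair. For a.e.\ $t$ there is a measure $\mu_t\ge0$ of finite energy, supported in $Z(t)$, such that $u(t)=G*\mu_t$. With this representative of $u$, the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\phi(t,x)=\min_{\gamma\in\Gamma(t,x)}\Ac_t(\gamma)$, where $\displaystyle\Ac_t(\gamma)=\int_0^t\Big(\frac{|\dot\gamma|^2}4-1+u(\tau,\gamma(\tau))\Big)d\tau$.
\item[(b)] For a.e.\ $t$, we have $u(t)=1$ $\mu_t$-a.e., and $u(t)\le1$ everywhere.
\item[(c)] The sets $Z(t)$ are nondecreasing and contain $0$. If $x\in Z(t_0)$, then $u(t,x)=1$ for a.e.\ $t>t_0$.
\item[(d)] $u^\e\to u$ in $L^2_{loc}$, and $(A-1)\e^{-2s}I^\e\rightharpoonup\mu_t\,dt$ as finite measures on $[0,T]\times\RR^N$, for each $T>0$.
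\end{enumerate}
\end{Prop}

Since $\phi\ge0$, part (a) shows that \emph{every path issued from $0$ has nonnegative action}. We shall use this repeatedly.

\begin{proof}
{\em Step 1. The measures $\mu_t$.}
For $\zeta\in C_c^\infty(\RR^N)$ and $0\le t_1<t_2$, equation \eqref{ueps} gives
$$\int_{t_1}^{t_2}\!\!\int\zeta\mu^\e\to\int_{t_1}^{t_2}\!\!\int u\,\MM_0\zeta .$$
So $\mu_t:=\MM_0u(t)$ is a nonnegative measure for a.e.\ $t$, and $\mu^\e\rightharpoonup\mu:=\mu_t\,dt$. On compact subsets of $\{\phi>0\}$, $\mu^\e$ is exponentially small. Hence $\mu_t$ is supported in $Z(t)$. By the Gaussian bound no mass escapes to infinity, and therefore $\int_0^T\!\int\mu^\e\to\int_0^T\mu_t(\RR^N)dt$.

\smallskip
{\em Step 2. An energy inequality.}
We have $(u^\e-1)(A-u^\e)\le(A-1)(u^\e-1)$, and the equation for $I$ gives $\int_0^T\!\int(u^\e-1)I^\e\le\e^{N+1}\|I_0\|_{L^1}$. Multiply \eqref{ueps} by $u^\e$ and integrate, recalling that $u^\e(0)=0$. With $f_\e=\sqrt{m_\e}\,\widehat{u^\e}$, we get
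\begin{equation}\label{en}
\int_0^T\|f_\e\|_{L^2}^2dt\le\int_0^T\!\!\int u^\e\mu^\e\le\int_0^T\!\!\int\mu^\e+o(1).
\end{equation}
Let $f$ be a weak $L^2$ limit of $f_\e$. By \eqref{symb} and $2s<N$, we have $\hat\zeta/\sqrt{m_\e}\to\hat\zeta/\sqrt{m_0}$ in $L^2$ for every test function $\zeta$. Hence $\hat u=f/\sqrt{m_0}$. So, for a.e.\ $t$, $u(t)$ belongs to $\dot H^s$, $u(t)=G*\mu_t$, and $\|f(t)\|^2_{L^2}=\langle\mu_t,\mu_t\rangle$. This representative of $u(t)$ is lower semicontinuous, hence bounded by $A$ everywhere. Passing to the limit in \eqref{en},
\begin{equation}\label{en2}
\int_0^T\!\!\int u\,d\mu_t\,dt\le\int_0^T\mu_t(\RR^N)\,dt .
\end{equation}

{\em Step 3. Proof of (a).}
Let $\chi_j$ be rescalings of a fixed radial mollifier. Then $\chi_j*G\le CG$, so $\chi_j*u(t)\to u(t)$ at every point by dominated convergence. Lemma \ref{up} becomes
\begin{equation}\label{dp}
\phi(t_2,\gamma(t_2))-\phi(t_1,\gamma(t_1))\le\int_{t_1}^{t_2}\Big(\frac{|\dot\gamma|^2}4-1+u(\tau,\gamma(\tau))\Big)d\tau .
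\end{equation}
If $\gamma\in\Gamma(t,x)$, then $|\gamma(t_1)|^2/t_1\le\int_0^{t_1}|\dot\gamma|^2\to0$ as $t_1\to0$. By \eqref{bounds} and \eqref{dp}, $\phi(t,x)\le\Ac_t(\gamma)$.

Conversely, $u_\delta(t)=\int_\delta^\infty p_\ell*\mu_t\,d\ell$ increases to $u(t)$ at every point as $\delta\downarrow0$. The paths given by Lemma \ref{low} are bounded in $H^1$. Let $\gamma$ be a weak limit of them as $\delta\to0$. By monotonicity, $\gamma$ satisfies the inequality of Lemma \ref{low} for every $\delta>0$. By monotone convergence, $\Ac_t(\gamma)\le\phi(t,x)$.

\smallskip
{\em Step 4. Proof of (b) and (c).}
Apply \eqref{dp} to a constant path. Since $\phi\ge0$, we find
\begin{equation}\label{stay}
\frac1\delta\int_t^{t+\delta}u(\tau,x)\,d\tau\ge1\qquad\text{for all }x\in Z(t),\ \delta>0 .
\end{equation}
Let $E\subset(0,T)\times\RR^N$ be a Borel set and $\nu_t=\mathbf 1_E(t,\cdot)\mu_t$. Integrating \eqref{stay} gives
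$$\mu(E)\le\int_0^T\Big\langle\nu_t,\frac1\delta\int_t^{t+\delta}\mu_\tau\,d\tau\Big\rangle dt .$$
Both $\mu_t$ and $\nu_t$ are locally square integrable in $t$ for the energy norm. So the right-hand side tends to $\int_Eu\,d\mu$ as $\delta\to0$. Thus $u\ge1$ $\mu$-a.e., and \eqref{en2} forces $u=1$ $\mu$-a.e. By (P1), $u(t)\le1$ everywhere for a.e.\ $t$. This proves (b).

Now \eqref{dp} shows that $\phi$ is nonincreasing in $t$, and $\phi(t,0)\le\Ac_t(0)\le0$. The last assertion of (c) follows from \eqref{stay} and $u\le1$.

\smallskip
{\em Step 5. Proof of (d).}
Equality holds in \eqref{en2}. By \eqref{en}, $f_\e$ therefore converges strongly in $L^2$. Using \eqref{symb}, $\widehat{u^\e}\to\hat u$ in $L^2(0,T;L^1(\{|k|\le1\}))$ and in $L^2((0,T)\times\{|k|>1\})$. Hence $u^\e\to u$ in $L^2_{loc}$. Finally,
$$(A-1)\e^{-2s}I^\e=\mu^\e-\e^{-2s}(\e\partial_t-\e^2\Delta)I^\e .$$
Integrating this identity shows that $\e^{-2s}I^\e$ is bounded in $L^1((0,T)\times\RR^N)$ for each $T$. The last term then tends to zero against any function in $C_c^\infty([0,\infty)\times\RR^N)$. No mass escapes to infinity, and $\mu$ charges no time slice. This gives the stated convergence.
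\end{proof}

By (b), (P1) and (P2), for a.e.\ $t$ and every closed ball $Z$,
\begin{equation}\label{dom}
Z(t)\subset Z\quad\Longrightarrow\quad u(t)\le h_Z .
\end{equation}

\subsection{Bounds for arbitrary outbreaks}

\begin{proof}[Proof of Theorem \ref{thG} for $s<1/2$]
Let $c>c_+$. By \eqref{cplus} and the invariance of $\Omega$, we have $Z(t)\subset\overline B_{ct}$ for all $t$. By \eqref{dom}, every $\eta$ as in \eqref{kappa} satisfies
$$0\le\Ac_1(c\eta\,e_1)\le\frac{c^2}4\int_0^1\dot\eta^2-\int_0^1g(|\eta|/\tau)\,d\tau .$$
Hence $c\ge2\kappa$, which is the lower bound.

For the upper bound, write the paths of $\Gamma(1,x)$ as $\tau x+\eta(\tau)$ with $\eta\in H^1_0(0,1;\RR^N)$. Then
$$\phi(1,x)=\frac{|x|^2}4-1+\min_\eta W_\eta(x),\qquad W_\eta(x)=\int_0^1\Big(\frac{|\dot\eta|^2}4+u(\tau,\tau x+\eta(\tau))\Big)d\tau .$$
Since $G$ is homogeneous, each $W_\eta$ is a nonnegative constant plus the potential of a nonnegative measure. Since $\phi\ge0$, we also have $W_\eta\ge1-|x|^2/4$.

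Let $R=2\sqrt{1-2s/N}$ and
$$V(x)=\frac2{R^2}\int_0^Rh(|x|/\ell)\,\ell\,d\ell=1-\frac2{R^2}\int_0^{\min(R,|x|)}g(|x|/\ell)\,\ell\,d\ell .$$
By (P2), $V$ is the potential of a measure of finite energy supported in $\overline B_R$. From \eqref{g},
$$2\int_0^{|x|}g(|x|/\ell)\,\ell\,d\ell=|x|^2\int_1^\infty\frac{g'(y)}{y^2}dy=|x|^2\,\frac{\mathrm B(s,\frac N2+1-s)}{\mathrm B(s,\frac N2-s)}=\Big(1-\frac{2s}N\Big)|x|^2 .$$
So $V=1-|x|^2/4$ in $\overline B_R$, and $V>1-|x|^2/4$ outside. By (P1), $W_\eta\ge V$ everywhere, for every $\eta$. Therefore $\phi(1,x)>0$ for $|x|>R$, and $c_+\le R$ by \eqref{cplus}.
\end{proof}

\section{The spreading speed}\label{s6}

We now assume that $N=1$ or that $I_0$ is radial. In the radial case, $\phi$ and $u$ are radial, and replacing a path $\gamma$ by $|\gamma|e_1$ does not increase its action. So in both cases we may restrict $\phi$, $u$ and all paths to the first axis, which we identify with $\RR$.

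Let $-a(t)$ and $b(t)$ be the extreme points of $Z(t)$ on this axis; in the radial case $a=b$. These functions are nondecreasing and lie in $[0,2t]$. They are right-continuous because $\phi$ is continuous. Whatever we prove for $b$ holds for $a$ by reflection.

The limit problem has no comparison principle for $\phi$: a larger invaded set means more depletion, hence less growth. We shall compare the \emph{slopes} of $u$ ahead of the front instead. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum of paths. Any action of the form considered here satisfies
\begin{equation}\label{mod}
\Ac_t(\gamma\vee\gamma')+\Ac_t(\gamma\wedge\gamma')=\Ac_t(\gamma)+\Ac_t(\gamma').
\end{equation}

\subsection{The invaded set is a ball}

\begin{Lemma}\label{ball}
For every limit pair and every $t>0$, $Z(t)$ is the closed ball with diameter $[-a(t),b(t)]$. If $x\ge b(t^-)$, then $\Ac_t$ has a concave minimiser $\gamma\in\Gamma(t,x)$ such that $\gamma\ge b$ on $(0,t)$.
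\end{Lemma}
\begin{proof}
First, for a.e.\ $\tau$, the function $u(\tau,\cdot)$ is nonincreasing and convex on $[b(\tau),\infty)$. Indeed, for $y\in Z(\tau)$, the distance $|xe_1-y|$ increases with $x\ge b(\tau)$. This gives monotonicity, and also continuity at $b(\tau)$ by monotone convergence. Moreover $\Delta G>0$ away from $0$, so $\partial_{xx}u=\Delta u-\frac{N-1}x\partial_xu\ge0$ for $x>b(\tau)$.

Let $x\ge b(t^-)$. The minimisers of $\Ac_t$ in $\Gamma(t,x)$ form a weakly compact set. Choose one, $\gamma$, with the largest integral $\int_0^t\gamma$. Suppose that $\gamma(\tau_0)<b(\tau_0)$ for some $\tau_0<t$. Let $\gamma'$ be a path of zero action in $\Gamma(\tau_0,b(\tau_0))$, extended by a constant on $[\tau_0,t]$. As $u\le1$, we have $\Ac_t(\gamma')\le0\le\Ac_t(\gamma\wedge\gamma')$. By \eqref{mod}, $\gamma\vee\gamma'\in\Gamma(t,x)$ is a minimiser with a larger integral. This contradiction shows that $\gamma\ge b$ on $(0,t)$.

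The concave envelope of $\gamma$ lies above $\gamma$, has the same endpoints, and has no more kinetic energy. By the monotonicity of $u$ it is a minimiser too, so it equals $\gamma$.

The action is convex on the convex set of paths lying above $b$. Hence $\phi(t,\cdot)$ is convex on $[b(t^-),\infty)$. It vanishes at $b(t^-)$ and at $b(t)$, so it vanishes in between. The intervals $[b(\tau^-),b(\tau)]$, $\tau\le t$, cover $(0,b(t)]$, and $Z$ is nondecreasing. Therefore $[0,b(t)]\subset Z(t)$.
\end{proof}

Define $c_-=\inf_{\phi\in\Omega}\min\big(a(1),b(1)\big)$. By the invariance of $\Omega$, every limit pair satisfies
\begin{equation}\label{pm}
c_-t\le a(t),\,b(t)\le c_+t\qquad\text{for all }t>0 .
\end{equation}

\begin{Lemma}\label{slope}
We have $c_->0$. Let $q=c_+/c_-$. For every limit pair and a.e.\ $t$, we have $u(t)=h_{Z(t)}$ and
\begin{align}
-\partial_xu(t,x)&\le q^{s}\,\partial_x\big[g(x/(c_+t))\big]&&\text{for }x>c_+t,\label{sl+}\\
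-\partial_xu(t,x)&\ge q^{-s}\,\partial_x\big[g(x/(c_-t))\big]&&\text{for }x>b(t).\label{sl-}
\end{align}
\end{Lemma}
\begin{proof}
Since $g(1+y)\sim Cy^s$ as $y\to0$, we can fix $\theta\in(0,1)$ with $\theta^2<g(1+\theta/4)$. Suppose that $b(1)\le\theta/2$. Then, for $\tau\le1$, $Z(\tau)$ lies in the ball with diameter $[-2,\theta/2]$. By \eqref{dom}, $1-u(\tau,\theta)\ge g(1+\theta/4)$. The path $\theta\min(2\tau,1)$ then has action at most $\frac12\theta^2-\frac12g(1+\theta/4)<0$, which is impossible. So $c_-\ge\theta/2$.

By \eqref{dom}, $u(t)\le h_{Z(t)}$. Fix a rational $t_0>0$. By Proposition \ref{limit}(c) and Fubini's theorem, $u(t)=1$ a.e.\ in $Z(t_0)$, for a.e.\ $t>t_0$. The measure in (P2) is absolutely continuous, so (P1) gives $u(t)\ge h_{Z(t_0)}$. Letting $t_0\uparrow t$ at the continuity points of $a$ and $b$, we get $u(t)=h_{Z(t)}$ for a.e.\ $t$.

In the radial case, \eqref{g} gives, for $x>b$,
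$$-\partial_xu=C\,b^{N-2s}x^{1-N}(x^2-b^2)^{s-1},\qquad C=2/\mathrm B(s,\tfrac N2-s).$$
This is increasing in $b$. So both inequalities hold, even without the factors $q^{\pm s}$.

If $N=1$, then for $x>b$,
$$-\partial_xu=F(x;a,b):=C\Big(\frac{a+b}2\Big)^{1-2s}\big((x-b)(x+a)\big)^{s-1}.$$
The function $F$ is increasing in $b$. Moreover $(a+b)^sF$ is nondecreasing in $a$, because its logarithmic derivative is $\frac{1-s}{a+b}-\frac{1-s}{x+a}\ge0$. Let $b_\pm=c_\pm t$. By \eqref{pm}, for $x>b_+$,
$$F(x;a,b)\le F(x;a,b_+)\le\Big(\frac{2b_+}{a+b_+}\Big)^sF(x;b_+,b_+)\le q^sF(x;b_+,b_+).$$
Likewise, for $x>b$,
$$F(x;a,b)\ge F(x;a,b_-)\ge\Big(\frac{2b_-}{a+b_-}\Big)^sF(x;b_-,b_-)\ge q^{-s}F(x;b_-,b_-).$$
These are \eqref{sl+} and \eqref{sl-}.
\end{proof}

\subsection{Comparison with self-similar environments}

For $c,\lambda>0$, consider the action
$$\Bc_t(\gamma)=\int_0^t\Big(\frac{\dot\gamma^2}4-\lambda g\Big(\frac{|\gamma(\tau)|}{c\tau}\Big)\Big)d\tau,\qquad\gamma(0)=0 .$$
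It has the following three properties.
\begin{itemize}
\item If $\gamma_\theta(\tau)=\theta\gamma(\tau/\theta)$, then $\Bc_\theta(\gamma_\theta)=\theta\Bc_1(\gamma)$.
\item By \eqref{kappa}, $\inf\Bc_1<0$ if $c<2\kappa\sqrt\lambda$. If $\Bc_1(\gamma)\le0$ for some $\gamma\not\equiv0$, then $c\le2\kappa\sqrt\lambda$.
\item We have $\Ac_t(\gamma)=\Bc_t(\gamma)-\int_0^tQ(\tau,\gamma(\tau))d\tau$, where $Q(\tau,x)=1-u(\tau,x)-\lambda g(|x|/(c\tau))$.
\end{itemize}

\begin{Lemma}\label{Lplus}
We have $c_+\le2\kappa\,q^{s/2}$.
\end{Lemma}
\begin{proof}
Take $c=c_+$ and $\lambda=q^s$. By \eqref{cplus}, up to a reflection, some limit pair has $b(1)=c$. Let $\gamma\in\Gamma(1,c)$ be the concave minimiser of Lemma \ref{ball}. Then $\Ac_1(\gamma)=0$, that is,
\begin{equation}\label{BQ}
\Bc_1(\gamma)=\int_0^1Q(\tau,\gamma(\tau))\,d\tau .
\end{equation}
Let $\theta\in(0,1)$. By concavity, $c\tau\le\gamma_\theta(\tau)\le\gamma(\tau)$ on $[0,\theta]$. By \eqref{sl+}, $Q(\tau,\cdot)$ is nonincreasing on $[c\tau,\infty)$. Hence $Q(\tau,\gamma_\theta(\tau))\ge Q(\tau,\gamma(\tau))$ on $[0,\theta]$.

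Extend $\gamma_\theta$ by the constant $\theta c$ on $[\theta,1]$. Then
$$0\le\Ac_1(\gamma_\theta)\le\theta\Bc_1(\gamma)-\int_0^\theta Q(\tau,\gamma(\tau))\,d\tau+\int_\theta^1\big(u(\tau,\theta c)-1\big)d\tau .$$
Using \eqref{BQ} and $Q\le1-u$, we deduce
$$(1-\theta)\,\Bc_1(\gamma)\le\int_\theta^1\big(u(\tau,\theta c)-u(\tau,\gamma(\tau))\big)d\tau .$$
The functions $u(\tau,\cdot)=h_{Z(\tau)}$, $\tau\in[1/2,1]$, are equicontinuous because $c_->0$. So the right-hand side is $o(1-\theta)$ as $\theta\to1$. Thus $\Bc_1(\gamma)\le0$, and $c\le2\kappa\sqrt\lambda$.
\end{proof}

\begin{Lemma}\label{Lminus}
We have $c_-\ge2\kappa\,q^{-s/2}$.
\end{Lemma}
\begin{proof}
Take $c=c_-$ and $\lambda=q^{-s}$, and suppose that $c<2\kappa\sqrt\lambda$. Then the infimum $m$ of $\Bc_1$, over paths with free right endpoint, is negative. It is attained at some $\bar\gamma\ge0$. By scaling, $\Bc_\theta(\bar\gamma)\ge\theta m$ for $\theta<1$. Therefore
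$$(1-\theta)m\ge-\lambda\int_\theta^1g\big(\bar\gamma(\tau)/(c\tau)\big)d\tau .$$
Dividing by $1-\theta$ and letting $\theta\to1$ gives $\lambda g(\bar\gamma(1)/c)\ge-m>0$. Hence $\bar\gamma(1)>c$.

Now take any limit pair. Let $\gamma\in\Gamma(1,b(1))$ be the minimiser of Lemma \ref{ball}, so that $\Ac_1(\gamma)=0$ and $\gamma\ge b$. By \eqref{sl-}, $Q(\tau,\cdot)$ is nondecreasing on $[b(\tau),\infty)$. Using this, and then \eqref{mod} for $\Bc_1$,
$$\Ac_1(\gamma\vee\bar\gamma)-\Ac_1(\gamma)\le\Bc_1(\gamma\vee\bar\gamma)-\Bc_1(\gamma)=\Bc_1(\bar\gamma)-\Bc_1(\gamma\wedge\bar\gamma)\le0 .$$
So the endpoint of $\gamma\vee\bar\gamma$ lies in $Z(1)$, which means that $b(1)\ge\bar\gamma(1)$. The same holds for $a(1)$. Since $\bar\gamma$ does not depend on the limit pair, $c_-\ge\bar\gamma(1)>c_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thH}]
Lemmas \ref{Lplus} and \ref{Lminus} give $q\le q^s$. As $q\ge1$ and $s<1$, we have $q=1$. Hence $c_-=c_+=2\kappa$, and $2\kappa<2$ by Theorem \ref{thG}. Every limit pair therefore satisfies
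$$Z(t)=\overline B_{2\kappa t},\qquad u(t,x)=h\Big(\frac{|x|}{2\kappa t}\Big),\qquad\mu_t=\sigma\omega\,(4\kappa^2t^2-|x|^2)_+^{-s}\,dx ,$$
and $\phi$ is determined by Proposition \ref{limit}(a). The limit pair is thus unique, so the whole family converges.

In the original units, Proposition \ref{limit}(d) gives (i) and (ii), and the convergence of $\phi^\e(1,\cdot)$ gives (iii). Integrating (ii) in time, we find that $T^{2s-1-N}\int_{TB}v(T,x)dx$ has a positive limit for every ball $B\subset B_{c_*}$. As $2s<1$, the epidemic spreads with speed $c_*$.
\end{proof}

\section{Discussion}\label{s7}

Keeping the susceptibles immobile is a common simplification. Theorem \ref{thF} shows that it does not affect the speed when their jumps have a finite mean, and in particular when they diffuse. Theorems \ref{thH} and \ref{thG} show that it does under (H$_s$). For $s<1/2$ the simplification is even singular. Long jumps reduce the speed by the same factor however rare they are, so the limits $\sigma\to0$ and $t\to\infty$ do not commute.

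The reduction is substantial. In the plane, with $2s=0.6$, the speed is at most $\sqrt{0.7}\,\cS<0.84\,\cS$, for every outbreak and every $R_0>1$. By \eqref{kb}, $\kappa_{N,s}\to1$ as $s\to0$, whereas $\kappa_{1,s}\to0$ as $s\to1/2$. Among the kernels with $s<1/2$, it is thus not the heaviest tails that slow the epidemic most. Extremely long jumps spread the depletion so thinly that the front hardly feels it.

The picture behind the front changes as well. With immobile susceptibles, the epidemic is a pulse that leaves $S$ strictly below the herd immunity level. In Theorem \ref{thH} there is no such overshoot at the scale $t$. The incoming susceptibles hold $S$ at $S_*$ and sustain the infection in the whole invaded ball. The cumulative density grows on average like $t^{1-2s}$. A slower epidemic is therefore not a smaller one.

Several questions remain. For non-radial outbreaks in dimension $N\ge2$, we have proved the slowdown and the bounds of Theorem \ref{thG}, but not that the invaded set becomes a ball. The only missing point is uniqueness for the limit problem of Proposition \ref{limit}. For $s=1/2$, mixing and propagation occur on the same scale. We expect the speed to depend on $\sigma$, and we have not computed it. Our statements on $S$ and $v$ behind the front concern averages over regions of size $t$, and pointwise versions would need finer estimates. Finally, we have not included a line of fast diffusion. It would be interesting to know what happens in the model of \cite{BRR} when the susceptibles make their long jumps only along the line.

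\begin{thebibliography}{99}\small
\bibitem{BCRR} H. Berestycki, A.-C. Coulon, J.-M. Roquejoffre, L. Rossi, The effect of a line with nonlocal diffusion on Fisher-KPP propagation, Math. Models Methods Appl. Sci. 25 (2015).
\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre, L. Rossi, Biological invasions and epidemics with nonlocal diffusion along a line, arXiv:2309.08298.
\bibitem{BGR} R. M. Blumenthal, R. K. Getoor, D. B. Ray, On the distribution of first hits for the symmetric stable processes, Trans. Amer. Math. Soc. 99 (1961).
\bibitem{BHR} E. Bouin, C. Henderson, L. Ryzhik, The Bramson delay in the non-local Fisher-KPP equation, arXiv:1710.03628.
\bibitem{BHG} D. Brockmann, L. Hufnagel, T. Geisel, The scaling laws of human travel, Nature 439 (2006).
\bibitem{CR} X. Cabr\'e, J.-M. Roquejoffre, The influence of fractional diffusion in Fisher-KPP equations, Comm. Math. Phys. 320 (2013).
\bibitem{CHMT} V. Calvez, C. Henderson, S. Mirrahimi, O. Turanova, T. Dumont, Non-local competition slows down front acceleration during dispersal evolution, arXiv:1810.07634.
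\bibitem{CL} V. Calvez, K.-Y. Lam, Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation, arXiv:1809.05317.
\bibitem{CJ} N. Champagnat, P.-E. Jabin, The evolutionary limit for models of populations interacting competitively via several resources, J. Differential Equations 251 (2011).
\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{Du} A. Ducrot, Spatial propagation for a two component reaction-diffusion system arising in population dynamics, J. Differential Equations 260 (2016).
\bibitem{DG} A. Ducrot, T. Giletti, Convergence to a pulsating travelling wave for an epidemic reaction-diffusion system with non-diffusive susceptible population, J. Math. Biol. 69 (2014).
\bibitem{DGM} A. Ducrot, T. Giletti, H. Matano, Spreading speeds for multidimensional reaction-diffusion systems of the prey-predator type, Calc. Var. Partial Differential Equations 58 (2019).
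\bibitem{ES} L. C. Evans, P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, Indiana Univ. Math. J. 38 (1989).
\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, Ann. Probab. 13 (1985).
\bibitem{GIM} T. Giletti, H. Izuhara, H. Monobe, Traveling waves of a reaction-diffusion system with partially coupled diffusion, arXiv:2607.19052.
\bibitem{GL} L. Girardin, K.-Y. Lam, Invasion of open space by two competitors: spreading properties of monostable two-species competition-diffusion systems, Proc. London Math. Soc. 119 (2019).
\bibitem{HS} M. Holzer, A. Scheel, Accelerated fronts in a two-stage invasion process, SIAM J. Math. Anal. 46 (2014).
\bibitem{HI} Y. Hosono, B. Ilyas, Traveling waves for a simple diffusive epidemic model, Math. Models Methods Appl. Sci. 5 (1995).
\bibitem{JR} P.-E. Jabin, G. Raoul, On selection dynamics for competitive interactions, J. Math. Biol. 63 (2011).
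\bibitem{Ka} A. K\"all\'en, Thresholds and travelling waves in an epidemic model for rabies, Nonlinear Anal. 8 (1984).
\bibitem{LWY} K.-Y. Lam, C.-H. Wu, X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.
\bibitem{La} N. S. Landkof, Foundations of Modern Potential Theory, Springer, 1972.
\bibitem{MR} S. Mirrahimi, J.-M. Roquejoffre, A class of Hamilton-Jacobi equations with constraint: uniqueness and constructive approach, J. Differential Equations 260 (2016).
\bibitem{XRW} Y. Xu, S. Ruan, Z.-C. Wang, Asymptotic spreading speeds of a road-field reaction-diffusion predator-prey model, arXiv:2609.37652.
\bibitem{YLLW} F.-Y. Yang, Y. Li, W.-T. Li, Z.-C. Wang, Traveling waves in a nonlocal dispersal Kermack-McKendrick epidemic model, Discrete Contin. Dyn. Syst. Ser. B 18 (2013).
\end{thebibliography}

\end{document}
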